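\documentclass{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\s{{\mathfrak s}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\E{{\mathcal E}}
\def\L{{\mathcal L}}
\def\RR{{\mathcal R}}
\def\MM{{\mathcal M}}
\def\cocx{C_0(X)\rtimes G}
\def\set#1{\{\,#1\,\}}
\def\Ind{\operatorname{Ind}}
\def\Prim{\operatorname{Prim}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\dist{\operatorname{dist}}
\def\pr{\operatorname{pr}}
\def\labelenumi{\textnormal{(\alph{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dixmier--Douady classes and exponential groups]{\boldmath
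Dixmier--Douady classes in the transformation-group $C^*$-algebras of
exponential Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every continuous-trace subquotient of the $C^*$-algebra of an
exponential Lie group has zero Dixmier--Douady class. This settles a conjecture
of Raeburn and Rosenberg. The same conclusion holds for $\cocx$ whenever an
exponential Lie group $G$ acts with connected stability groups, and we decide
which subquotients of these algebras have continuous trace.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an exponential Lie group, so that $\exp:\g\to G$ is a
diffeomorphism. Such groups are solvable, and they include all simply connected
nilpotent Lie groups. Suppose that $G$ acts continuously on a second countable
locally compact Hausdorff space $X$, and put $A=\cocx$. When $X$ is a point,
$A=C^*(G)$. Each locally closed subset $T$ of $\Prim A$ is the primitive ideal
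space of a subquotient $A_T$ of $A$. If $A_T$ has continuous trace, then it is
classified up to Morita equivalence over $T$ by its Dixmier--Douady class
$\delta(A_T)\in H^3(T;\Z)$, and the class is zero exactly when $A_T$ is
equivalent to $C_0(T)$ \cite[Chapter~5]{rw}.

There are two basic questions about the continuous-trace pieces of a
transformation-group $C^*$-algebra: where are they, and what are they? Green
\cite{green}, Williams \cite{wil81} and Echterhoff \cite{ech} studied when the
whole algebra has continuous trace. For abelian groups and for suitable free
actions, an Huef and Williams \cite{ahw} located the largest Fell ideal and the
closure of the ideal of continuous-trace elements; see \cite{vww} for recent
versions for groupoids. The second question asks for the Dixmier--Douady class.
Raeburn and Rosenberg \cite{rr} showed that it can be nonzero for an action of
$\R$, and for a subquotient of the $C^*$-algebra of a simply connected solvable
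Lie group (Example~\ref{ex-sharp}). The conjecture that it always vanishes for
subquotients of $C^*(G)$ when $G$ is nilpotent, or more generally exponential,
goes back to their paper; it is discussed in \cite{lr,bbl}. Lipsman and
Rosenberg proved it for two-step nilpotent groups \cite{lr}. Belti\c t\u a,
Belti\c t\u a and Ludwig proved it for certain families of nilpotent groups of
higher step, and for the subquotients in a particular composition series of
each nilpotent group \cite{bbl}. As far as we know, it has remained open even
for three-step nilpotent groups.

We prove the conjecture for all exponential groups, and in the setting of
transformation groups. Our main result, Theorem~\ref{thm-main}, says that
\emph{if the stability groups are connected, then $\delta(A_T)=0$ for every
continuous-trace subquotient $A_T$ of $\cocx$}. We do not assume that the
stability groups are abelian or vary continuously, or that $A$ is postliminal.
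It follows that every continuous-trace subquotient of $C^*(G)$ is isomorphic to
an algebra $C_0(T_0)\oplus C_0(T_1,\K)$ (Corollary~\ref{cor-group}). The proof
also answers the first question: $A_T$ has continuous trace if and only if the
corresponding subset of $X\times\g^*$ satisfies a properness condition like
those of Green and Williams (Theorem~\ref{thm-ct}).

The difficulty is that the irreducible representations are built from
polarizations, and these cannot be chosen continuously. We get around this in
three steps. First, our criterion for continuous trace is invariant under the
dilations $\ell\mapsto\ell/\hbar$ of $\g^*$, so $A_T$ can be deformed through
continuous-trace algebras as $\hbar\to0$ without changing its class. Second,
the criterion lets us choose a point $(x,\ell)$ over each $t\in T$ continuously.
Third, for small $\hbar$ a Laplacian centered at this point has a simple lowest
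eigenvalue. The ground states do not depend on any polarization, and they give a
continuous field of rank-one projections.

Several of the ideas have a history. Controlling weak containment by limits of
subgroups and their representations is due to Fell \cite{fell} and Baggett
\cite{baggett}, and has recently been developed for \'etale groupoids by
Christensen and Neshveyev \cite{cn}. The link between multiplicity in the
spectrum and repeated convergence of orbits was established for nilpotent groups
in \cite{aklss} and for free actions in \cite{aah}. Our eigenvalue estimate is a
version of the harmonic approximation \cite{simon}, and vectors localized at a
point of a dilated coadjoint orbit are used systematically in \cite{nv}. The
deep results that we quote are the theorems of Leptin and Ludwig and of
Fujiwara stated in the next section, and the theorem of Gootman and Rosenberg
\cite{gr} that, for an action of an amenable group, every primitive ideal of a
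separable transformation-group $C^*$-algebra is induced from a stability group.

From now on the stability groups $S_x$ are assumed to be connected, and $\g_x$
is the Lie algebra of $S_x$. We fix an inner product on $\g$ and an orthonormal
basis $\{Y_j\}$. Weak containment is denoted by $\prec$.

\section{The primitive ideal space of $\cocx$}

Let $S$ be an exponential Lie group with Lie algebra $\s$. We write $s\cdot\ell$
for the coadjoint action and $Y\cdot\ell$ for its derivative. For a subalgebra
$\p$ we put $P=\exp\p$ and let $\p^\perp$ be the annihilator of $\p$. If
$\lambda$ is a linear functional which vanishes on $[\p,\p]$, then
$\chi_\lambda(\exp Y)=e^{i\lambda(Y)}$ is a character of $P$. We use the
following facts.
\begin{itemize}
\item[(E1)] The closed connected subgroups of $S$ are the sets $\exp\p$, and
they are exponential. The stability groups for the coadjoint action are
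connected \cite{bernat}.
\item[(E2)] Each $\ell\in\s^*$ has a \emph{Pukanszky polarization}: a subalgebra
$\p$ which is a maximal isotropic subspace for $\ell([\cdot,\cdot])$ and
satisfies $P\cdot\ell=\ell+\p^\perp$. The representation
$\sigma_\ell=\Ind_P^S\chi_\ell$ is irreducible and its class is independent of
$\p$. The group $S$ is type~I, and $\ell\mapsto\sigma_\ell$ induces a bijection
of $\s^*/S$ onto $\widehat S$ \cite{bernat}. This bijection is a homeomorphism
(Leptin and Ludwig \cite{ll}).
\item[(E3)] If $\p$ is any subalgebra with $\ell([\p,\p])=0$, then
$\Ind_P^S\chi_\ell\cong\int^\oplus m(\sigma)\,\sigma\,d\nu(\sigma)$. Here $\nu$
is the image in $\widehat S$ of a finite measure on $\ell+\p^\perp$ equivalent
to Lebesgue measure, and $m(\sigma_{\ell'})$ is the number of $P$-orbits in
$(S\cdot\ell')\cap(\ell+\p^\perp)$ (Fujiwara \cite{fujiwara}).
\end{itemize}
Together, (E2) and (E3) show that
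\begin{equation}\label{eq-supp}
\sigma_{\ell'}\prec\Ind_P^S\chi_\ell\quad\text{if and only if}\quad
\ell'\in\overline{S\cdot(\ell+\p^\perp)}.
\end{equation}

Let $G$ act diagonally on $Z=X\times\g^*$. We write
$(x,\ell)\approx(x',\ell')$ if $x=x'$ and $\ell-\ell'\in\g_x^\perp$. The
\emph{leaf} through $z=(x,\ell)$ is
\[
\L(z)=\set{z'\in Z: z'\approx g\cdot z\text{ for some }g\in G}.
\]
The group $G_z=\set{g\in G:g\cdot z\approx z}$ is the stability group of
$\ell|_{\g_x}$ in $S_x$, so it is connected. Let $\sigma_z$ be the
representation of $S_x$ attached to $\ell|_{\g_x}$, and let $\pi_z$ be the
representation of $A$ induced from $(x,\sigma_z)$. By the imprimitivity theorem,
$\pi_z$ is irreducible, and $\pi_z\cong\pi_{z'}$ if and only if $z'\in\L(z)$
(see \cite[Chapter~8]{wilbook}). By \cite{gr}, the map
\[
\kappa:Z\to\Prim A,\qquad \kappa(z)=\ker\pi_z,
\]
is surjective.

To study $\kappa$ we need representations which are induced from characters but
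may be reducible. Let $\Omega$ be the set of triples $\omega=(x,\p,\lambda)$ in
which $\p$ is a subalgebra of $\g_x$ and $\lambda\in\p^*$ vanishes on $[\p,\p]$.
Extending $\lambda$ by zero on the orthogonal complement of $\p$, we view
$\Omega$ as a closed subset of the product of $X$, the Grassmannian of $\g$ and
$\g^*$. It is a second countable locally compact $G$-space. The group $P$ is a
normal subgroup of the stability group $G_\omega$. Put
\[
L_\omega=\set{(x,\ell)\in Z:\ell|_\p=\lambda}.
\]
If $\omega_n=(x_n,\p_n,\lambda_n)\to\omega$, then $L_\omega$ is the set of
limits of convergent sequences $z_n\in L_{\omega_n}$, and $P$ is the set of
limits of convergent sequences $p_n\in P_n$. Also, if $z_n\in L_{\omega_n}$ and
$(z_n)$ converges, then $(\omega_n)$ has a convergent subsequence.

We say that $\omega$ \emph{polarizes} $z=(x,\ell)$ if $z\in L_\omega$ and $\p$
is a Pukanszky polarization of $\ell|_{\g_x}$. In that case
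$L_\omega=\set{z':z'\approx p\cdot z\text{ for some }p\in P}$ and
$G_z\subset P$. Hence
\begin{equation}\label{eq-leaf}
\L(z)\text{ is the disjoint union of the sets }L_{g\cdot\omega},
\quad gP\in G/P.
\end{equation}

Let $\tilde A=C_0(\Omega)\rtimes G$. For a closed subgroup $H$ of $G$, let
$\theta_H$ be the modular function of $H$ divided by that of $G$. If
$H\subset G_\omega$ and $\tau$ is a representation of $H$, then the induced
representation $\Pi=\Ind_H^G(\omega,\tau)$ of $\tilde A$ acts on functions on
$G$ satisfying $w(gh)=\theta_H(h)^{1/2}\tau(h)^{-1}w(g)$ by
\[
(\Pi(k)w)(g)=\int_G k(s,g\cdot\omega)\,w(s^{-1}g)\,ds
\qquad(k\in C_c(G\times\Omega)).
\]
Its unitary part $U$ is left translation. We write
$\rho_\omega=\Ind_P^G(\omega,\chi_\lambda)$, and $\H_\omega$ for its space. The
projection $\Omega\to X$ gives a homomorphism of $A$ into the multiplier algebra
$\MM(\tilde A)$, so $\rho_\omega$ is also a representation of $A$. If $\omega$
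polarizes $z$, then $\rho_\omega\cong\pi_z$. In general, induction in stages and
\eqref{eq-supp} show that
\begin{equation}\label{eq-weak}
\rho_\omega\text{ is weakly equivalent to }\set{\pi_z:z\in L_\omega}
\text{ on }A.
\end{equation}

Our first lemma sharpens Fell's continuity of induction. Ultraproducts are
always taken along a fixed free ultrafilter on the positive integers.

\begin{lemma}\label{lem-ultra}
Suppose that $\omega_n\to\omega$, and let $\Pi$ be the ultraproduct of the
representations $\rho_{\omega_n}$ of $A$. There is an isometry $V$ of
$\H_\omega$ into the space of $\Pi$ which intertwines $\rho_\omega$ and $\Pi$.
Its range is the closed span of the vectors $(U(\varphi)w_n)_n$, where
$\varphi\in C_c(G)$, the sequence $(w_n)$ is bounded, and $w_n$ is supported in
$KP_n$ for a compact set $K$ independent of $n$.
\end{lemma}

\begin{proof}
Normalize left Haar measure on each $P$ by the inner product on $\p$. For
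$\psi\in C_c(G)$ put
\[
\psi_\omega(g)=\int_P\psi(gp)\,\chi_\lambda(p)\,\theta_P(p)^{-1/2}\,dp .
\]
These functions are dense in $\H_\omega$, and the inner product satisfies
$\langle w,\psi_\omega\rangle=\int_Gw\bar\psi$. Since $\exp$ is a
diffeomorphism, $\psi_\omega(g)$ is jointly continuous in $(\omega,g)$. So the
inner products $\langle\psi_\omega,\psi'_\omega\rangle$ and
$\langle\rho_\omega(a)\psi_\omega,\psi'_\omega\rangle$ are continuous in
$\omega$, and $V\psi_\omega=(\psi_{\omega_n})_n$ defines an intertwining
isometry. The vectors $V(\varphi*\psi)_\omega=(U(\varphi)\psi_{\omega_n})_n$
have the stated form and span a dense subspace of the range.

Conversely, let $w_n$ and $K$ be as stated. Choose $\beta\geq0$ in $C_c(G)$
which is positive on $K$. The functions $c_n(g)=\int_{P_n}\beta(gp)\,dp$ are
uniformly bounded below on $KP_n$. Put $\psi_n=\beta w_n/c_n$ on $KP_n$ and
$\psi_n=0$ elsewhere. Then $w_n=(\psi_n)_{\omega_n}$, and
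$\|w_n\|^2=\int_G(\beta/c_n)|w_n|^2$ shows that $(\psi_n)$ is bounded in
$L^2(G)$. Thus the functions $\varphi*\psi_n$ are bounded and equicontinuous,
with supports in a fixed compact set. They converge uniformly along the
ultrafilter to some $\psi\in C_c(G)$, and $(U(\varphi)w_n)_n=V\psi_\omega$.
\end{proof}

\begin{lemma}\label{lem-point}
Let $w\in\H_\omega$ be a smooth function, let $\ell\in\g^*$, and write
$g\cdot\omega=(x',\p',\lambda')$. Then
\[
\sum_j\bigl|(dU(Y_j)w)(g)-i\ell(Y_j)w(g)\bigr|^2\geq
\bigl\|\lambda'-\ell|_{\p'}\bigr\|^2\,|w(g)|^2 .
\]
\end{lemma}

\begin{proof}
The left side does not depend on the orthonormal basis, so we may take one which
contains a basis of $\p'$. For $Y\in\p'$, the covariance of $w$ gives
$(dU(Y)w)(g)=(i\lambda'(Y)+r)w(g)$, where $r$ is real.
\end{proof}

Let $I\subset\tilde A$ be the intersection of the kernels of all the
$\rho_\omega$.

\begin{lemma}\label{lem-big}
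\begin{enumerate}
\item For each $a\in A$ there exists $\tilde a\in\tilde A$ such that
$\rho_\omega(a)=\rho_\omega(\tilde a)$ for all $\omega$.
\item If $\Ind_{G_\omega}^G(\omega,\tau)$ vanishes on $I$, then
$\tau\prec\Ind_P^{G_\omega}\chi_\lambda$.
\item Suppose that $\Omega'\subset\Omega$ is closed and invariant, that
$a\in A$, and that $\rho_\omega(a)=0$ for all $\omega\in\Omega'$. Then there are
$k\in C_c(G\times(\Omega\smallsetminus\Omega'))$ with
$\sup_{\omega\in\Omega}\|\rho_\omega(a)-\rho_\omega(k)\|$ arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of $\tilde A$ under $\bigoplus\rho_\omega$ is closed, so we may
assume that $a(s,x)=\varphi(s)f(x)$ with $\varphi\in C_c^\infty(G)$ and
$f\in C_c(X)$. Let $\zeta:[0,\infty)\to[0,1]$ be continuous, compactly supported
and equal to $1$ on $[0,1]$. Then
$k_R(s,\omega)=\varphi(s)f(x)\zeta(\|\lambda\|/R)$ is in $C_c(G\times\Omega)$.
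The operators $dU(Y_j)U(\varphi)$ are bounded independently of $\omega$, so
Lemma~\ref{lem-point} with $\ell=0$ gives
$\sup_\omega\|\rho_\omega(a)-\rho_\omega(k_R)\|=O(1/R)$.

(b) Fix $Y\in\g$. For $\omega=(x,\p,\lambda)$, let $p(\omega)\in P$ be the
exponential of the orthogonal projection of $Y$ onto $\p$, and put
$c(\omega)=\theta_P(p(\omega))^{-1/2}\chi_\lambda(p(\omega))$. Both are
continuous functions on $\Omega$. For $k\in C_c(G\times\Omega)$, define
\[
k'(s,\omega)=k(p(\omega)^{-1}s,\omega)-c(\omega)k(s,\omega).
\]
Let $\Pi=\Ind_H^G(\omega,\tau)$, where $H$ is $P$ or $G_\omega$. Since $P$ is
normal in $H$, we have $\theta_H=\theta_P$ on $P$. With
$h=g^{-1}p(g\cdot\omega)g\in P$, a change of variable gives
\[
(\Pi(k')w)(g)=\theta_P(h)^{-1/2}\bigl(\tau(h)-\chi_\lambda(h)\bigr)(\Pi(k)w)(g).
\]
Taking $H=P$ and $\tau=\chi_\lambda$ shows that $k'\in I$. Now take $H=G_\omega$
and suppose that $\Pi(I)=0$. For continuous $w$ we may evaluate at $g=e$, and we
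find that $\tau(\exp Y)=\chi_\lambda(\exp Y)1$ for all $Y\in\p$. Since
$G_\omega$ is amenable, $\tau\prec\Ind_P^{G_\omega}(\tau|_P)$, and (b) follows.

(c) By \cite{gr}, a primitive ideal of $\tilde A$ which contains $I$ and
$C_0(\Omega\smallsetminus\Omega')\rtimes G$ is the kernel of some
$\Ind_{G_\omega}^G(\omega,\tau)$, and necessarily $\omega\in\Omega'$. By (b) it
contains $\ker\rho_\omega$, and hence $\tilde a$. Therefore
$\tilde a\in I+C_0(\Omega\smallsetminus\Omega')\rtimes G$.
\end{proof}

\begin{prop}\label{prop-open}
If $W\subset Z$ is a union of leaves, then
$\kappa^{-1}\bigl(\overline{\kappa(W)}\bigr)=\overline W$. Consequently $\kappa$
is continuous and open.
\end{prop}

\begin{proof}
Suppose that $z_n\in W$ and $z_n\to z$. Choose $\omega_n$ polarizing $z_n$, and
pass to a subsequence so that $\omega_n\to\omega$. Then $z\in L_\omega$, and
$\pi_z\prec\rho_\omega\prec\{\pi_{z_n}\}$ by \eqref{eq-weak} and
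Lemma~\ref{lem-ultra}.

Conversely, let $z=(x,\ell)$ and suppose that
$\kappa(z)\in\overline{\kappa(W)}$. Let $\Omega_W$ be the closure of the set of
triples which polarize a point of $W$. It is invariant, and
$L_\omega\subset\overline W$ for $\omega\in\Omega_W$. Let $\rho$ be the direct
sum of the $\rho_\omega$ for $\omega\in\Omega_W$. Then $\pi_z$ factors through
$\rho(A)$, which is a subalgebra of $\rho(\tilde A)$ by Lemma~\ref{lem-big}(a).
By \cite[2.10.2]{dix}, there is an irreducible representation $\Pi\prec\rho$ of
$\tilde A$ whose restriction to $A$ contains $\pi_z$.

The spectral projection of $\Pi$ for the invariant Borel set of triples lying
over $G\cdot x$ is nonzero, so it is the identity. By the imprimitivity theorem
(cf.\ \cite{takesaki}), $\Pi$ is induced from an irreducible representation
$\Pi_0$ of $C_0(\Omega_x)\rtimes S_x$, where $\Omega_x$ is the fiber over $x$,
and the unitary part of $\Pi_0$ contains $\sigma_z$. By \cite{gr}, $\Pi_0$ is
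weakly equivalent to $\Ind_{G_\omega}^{S_x}(\omega,\tau)$ for some
$\omega=(x,\p,\lambda)$ and $\tau$. Then $\Pi$ is weakly equivalent to
$\Ind_{G_\omega}^G(\omega,\tau)$. So $\omega\in\Omega_W$, and
Lemma~\ref{lem-big}(b) gives $\sigma_z\prec\Ind_P^{S_x}\chi_\lambda$. Now
\eqref{eq-supp} shows that $z\in\overline{S_x\cdot L_\omega}\subset\overline W$.

Taking $W$ to be the preimage of a closed set proves continuity. If $O\subset Z$
is open, then taking $W=Z\smallsetminus\kappa^{-1}(\kappa(O))$ shows that
$\kappa(O)$ is open.
\end{proof}

\section{Identifying the continuous-trace subquotients}

Let $W\subset Z$ be a locally closed union of leaves. We call $W$ \emph{proper}
if, whenever $z_n\to z$ and $z_n'\to z'$ in $W$ with $z'_n\in\L(z_n)$, we can
pass to a subsequence and find $g_n\to g$ in $G$ such that
\[
g_n\cdot z_n\approx z'_n\quad\text{and}\quad g\cdot z\approx z'.
\]
For a free action, $Z$ is proper exactly when the action on $X$ is proper. When
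$X$ is a point, the condition says that compact subsets of $W$ are wandering
modulo stability groups for the coadjoint action, as in \cite{wil81,ahw}.

We shall work with an equivalent condition. A \emph{polarized sequence} in $W$
consists of a sequence $z_n\to z$ in $W$ and a sequence $\omega_n\to\omega$ in
$\Omega$ such that $\omega_n$ polarizes $z_n$. Every convergent sequence in $W$
has a subsequence which can be polarized. We call $W$ \emph{confined} if every
polarized sequence in $W$ has the following two properties.
\begin{itemize}
\item[(C1)] $L_\omega\cap W=\set{z':z'\approx p\cdot z\text{ for some }p\in P}$.
\item[(C2)] If $z_n'\in L_{g_n\cdot\omega_n}$ and $(z'_n)$ converges in $W$,
then, after passing to a subsequence, there are $p_n\in P_n$ such that
$(g_np_n)$ converges.
\end{itemize}
The limit $\omega=(x,\p,\lambda)$ need not polarize $z=(x,\ell)$. However,
$L_\omega\subset\overline W$, so $L_\omega\cap W$ is open in $L_\omega$. Thus
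(C1) implies the equivalent identities
\begin{equation}\label{eq-lag}
\p\cdot\ell+\g_x^\perp=\p^\perp\quad\text{and}\quad
\set{Y\in\g_x:\ell([Y,\p])=0}=\p .
\end{equation}
In particular $G_z\subset P$, because $G_z$ is connected.

\begin{lemma}\label{lem-conf}
Proper sets are confined. If $A_T$ has continuous trace, then $\kappa^{-1}(T)$
is confined.
\end{lemma}

\begin{proof}
Let $W$ be proper, take a polarized sequence, and suppose that
$z'_n\in L_{g_n\cdot\omega_n}$ converges to $z'\in W$. Along a subsequence there
are $h_n\to h$ with $h_n\cdot z_n\approx z_n'$ and $h\cdot z\approx z'$. By
\eqref{eq-leaf}, $h_n\in g_nP_n$, which is (C2). Every $z'\in L_\omega\cap W$
arises in this way with $g_n=e$, and then $h\in P$. This gives (C1).

Now suppose that $A_T$ has continuous trace and put $W=\kappa^{-1}(T)$. Write
$A_T=J/J_0$, so that a point of $\overline T$ is in $T$ exactly when it does not
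contain $J$. Take a polarized sequence in $W$, and let $\Pi$ be as in
Lemma~\ref{lem-ultra}. Since $T$ is Hausdorff,
$\|\Pi(a)\|=\lim\|\pi_{z_n}(a)\|=\|\pi_z(a)\|$ for $a\in J$. Some $a\in J$ is a
rank-one projection at all points of $T$ near $\kappa(z)$, and then $\Pi(a)$ has
rank one. So the nondegenerate part of $\Pi|_J$ is a single copy of $\pi_z|_J$.

If $z'\in L_\omega\cap W$, then $\pi_{z'}\prec\rho_\omega\subset\Pi$ and
$\pi_{z'}(J)\neq0$, whence $\pi_{z'}\cong\pi_z$. Thus the open subset
$L_\omega\cap W$ of $L_\omega$ equals $L_\omega\cap\L(z)$, and $\sigma_z$ is an
atom of the measure in (E3) for $\Ind_P^{S_x}\chi_\lambda$. As $\pi_z$ occurs at
most once in $\rho_\omega$, we must have $m(\sigma_z)=1$. This is (C1).

If (C2) fails, then for each compact $K$ we have $g_n\notin KP_n$ for large $n$.
We may assume that $g_n\cdot\omega_n\to\omega'$, and then $L_{\omega'}$ meets
$W$. Right translation by $g_n$ implements, up to a scalar, an equivalence of
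$\rho_{g_n\cdot\omega_n}$ with $\rho_{\omega_n}$. So Lemma~\ref{lem-ultra} embeds
both $\rho_\omega$ and $\rho_{\omega'}$ in $\Pi$. The ranges are spanned by
sequences supported in sets $KP_n$ and $Kg_nP_n$ respectively, so they are
orthogonal. By \eqref{eq-weak}, neither representation vanishes on $J$. This is
a contradiction.
\end{proof}

\begin{prop}\label{prop-ct}
Suppose that $W$ is confined, and put $T=\kappa(W)$. Then
$\RR=\set{(z,z')\in W\times W:z'\in\L(z)}$ is closed in $W\times W$, the set $T$
is locally closed, $W=\kappa^{-1}(T)$, the fibers of $\kappa$ over $T$ are the
leaves, and $A_T$ has continuous trace.
\end{prop}

\begin{proof}
Suppose that $(z_n,z_n')\in\RR$ converges to $(z,z')\in W\times W$. By
\eqref{eq-leaf} and (C2), we may assume that $(z_n)$ is polarized and that
$z'_n\in L_{g_n\cdot\omega_n}$ with $g_n\to g$. Then
$g^{-1}\cdot z'\in L_\omega\cap W$, so $z'\in\L(z)$ by (C1). Thus $\RR$ is
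closed. By Proposition~\ref{prop-open}, $\overline W$ and
$\overline W\smallsetminus W$ are preimages of closed sets, so $T$ is locally
closed and $W=\kappa^{-1}(T)$. The same proposition shows that the fibers are
the leaves, since these are closed in $W$. As $\kappa:W\to T$ is open and $\RR$
is closed, $T$ is Hausdorff.

Write $A_T=J/J_0$, take a polarized sequence, and let $\Pi$ and $V$ be as in
Lemma~\ref{lem-ultra}. We claim that the range of $\Pi(a)$ lies in $V\H_\omega$
for every $a\in J$. The set
$\Omega'=\set{\omega':L_{\omega'}\subset\overline W\smallsetminus W}$ is closed
and invariant, and $\rho_{\omega'}(a)=0$ for $\omega'\in\Omega'$ by
\eqref{eq-weak}. By Lemmas \ref{lem-big}(c) and~\ref{lem-ultra}, it suffices to
show that for each compact $C\subset\Omega\smallsetminus\Omega'$ there is a
compact $K\subset G$ such that
\[
g\cdot\omega_n\in C\quad\text{implies}\quad g\in KP_n.
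\]
If not, there are $n_m$ and $g_m$ such that
$g_m\cdot\omega_{n_m}\to\omega'\in C$ and, for each compact $K$, eventually
$g_m\notin KP_{n_m}$. We may assume that $n_m$ is constant or tends to infinity,
so that $(z_{n_m},\omega_{n_m})$ is a polarized sequence. Since
$L_{\omega'}\subset\overline W$ and $\omega'\notin\Omega'$, the set $L_{\omega'}$
meets $W$. This contradicts (C2), and the claim follows.

Next, induce the decomposition (E3) from $S_x$ to $G$. The representations
$\pi_{z'}$ with $z'\in L_\omega\smallsetminus W$ vanish on $J$, and by (C1) the
rest of the integral is one copy of $\pi_z$. So the nondegenerate part of
$\Pi|_J$ is one copy of $\pi_z|_J$.

For a constant sequence, $V$ is the diagonal embedding, and the claim says that
each $\pi_z(a)$ with $a\in J$ is compact. Thus $A_T$ is liminal with Hausdorff
spectrum. Given $z\in W$, the functional calculus gives $a\in J$ which is a
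nonzero projection at each point of $T$ near $\kappa(z)$ and has rank one at
$\kappa(z)$. Suppose its rank were at least two along a sequence converging to
$\kappa(z)$. Since $\kappa$ is open, a subsequence would lift to a polarized
sequence with limit $z$, and $\Pi(a)$ would have rank at least two. This is
impossible, so $A_T$ has continuous trace.
\end{proof}

We now turn to the geometry of the leaves. Let $\varphi$ and $h$ run through
countable dense sets of real functions in $C_c^\infty(G)$ and $C_c(X)$, and list
the functions $x\mapsto\int\varphi(s)h(s^{-1}\cdot x)\,ds$. After multiplying
them by small constants, we obtain the coordinates of a map $F$ from $X$ into a
separable real Hilbert space $\E$ with these properties: $F$ is a homeomorphism
onto a bounded set, and $F(g\cdot x)$ is twice differentiable in $g$ with
derivatives jointly continuous in $(g,x)$. Let $F'_x:\g\to\E$ be the derivative
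at $g=e$. If $F'_xY=0$, then every function of the above kind, for arbitrary
$\varphi$ and $h$, has zero derivative at $x$ in the direction $Y$. This class of
functions is invariant under translation and separates points, so $\exp\R Y$
fixes $x$. Thus
\[
\ker F'_x=\g_x\quad\text{and}\quad F_x'^*(\E)=\g_x^\perp .
\]
We use $F$ to view $Z$ as a subset of $\E\oplus\g^*$. For $e=(Y,v)\in\g\oplus\E$,
\[
\Psi_e(x,\ell)=\exp Y\cdot(x,\ell+F_x'^*v)
\]
defines a homeomorphism of $Z$ which preserves each leaf, and
$\L(z)=\set{\Psi_e(z):e\in\g\oplus\E}$. The derivative of $e\mapsto\Psi_e(z)$ at
$0$ is $(Y,v)\mapsto(F'_xY,\,Y\cdot\ell+F_x'^*v)$. Its range $E_z$ is finite
dimensional.

\begin{lemma}\label{lem-secant}
Take a polarized sequence in a confined set, and let $\q_n$ be the orthogonal
complement of $\p_n$ in $\g$. There is a constant $C$, depending only on the
limit $(z,\omega)$, with the following property. If
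$z_n'\in L_{g_n\cdot\omega_n}$ and $z_n'\to z$, then, after passing to a
subsequence,
\begin{enumerate}
\item $g_nP_n=\exp(u_n)P_n$ with $u_n\in\q_n$ and $\|u_n\|\leq C\|z_n'-z_n\|$;
and
\item if $z_n'\neq z_n$ for all $n$, then $(z_n'-z_n)/\|z_n'-z_n\|$ converges to
a vector in $E_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2) we may assume that $g_n\to g$. Then $g^{-1}\cdot z\in L_\omega\cap W$, so
(C1) gives $g\in G_zP=P$. Changing $g_n$ within $g_nP_n$, we may assume first
that $g_n\to e$ and then, by the inverse function theorem, that $g_n=\exp u_n$
with $u_n\in\q_n$ and $u_n\to0$. Thus $z_n'=\exp u_n\cdot(x_n,\ell_n+\eta_n)$
with $\eta_n\in\p_n^\perp$ and $\eta_n\to0$. By Taylor's theorem,
\[
z_n'-z_n=(F'_{x_n}u_n,\ u_n\cdot\ell_n+\eta_n)+O(\|u_n\|^2+\|\eta_n\|^2).
\]
Let $\q$ be the orthogonal complement of $\p$. By \eqref{eq-lag}, the limiting
linear map $(u,\eta)\mapsto(F'_xu,\,u\cdot\ell+\eta)$ on $\q\oplus\p^\perp$ is
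injective and takes values in $E_z$. Both assertions follow.
\end{proof}

The next lemma is standard (cf.\ \cite{dold}).

\begin{lemma}\label{lem-patch}
Let $B$ be a second countable locally compact Hausdorff space, and let
$f:N\to B$ be a continuous map with local sections. Suppose that any two points
$a,b$ in the same fiber are joined by a path $r\mapsto c(a,b,r)$ in that fiber,
where $c$ is jointly continuous. Then $f$ has a global continuous section.
\end{lemma}

\begin{proof}
Choose a locally finite partition of unity $(\phi_i)_{i\geq1}$ and sections
$s_i$ defined near the support of $\phi_i$. Let $\zeta:[0,1]\to[0,1]$ be
continuous, equal to $0$ near $0$ and to $1$ near $1$. On the set where
$\phi_1+\dots+\phi_i>0$, define sections inductively by $t_1=s_1$ and
$t_i=c\bigl(t_{i-1},s_i,\zeta(\phi_i/(\phi_1+\dots+\phi_i))\bigr)$. This is read
as $t_{i-1}$ where the last argument is $0$, and as $s_i$ where it is $1$. The
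sequence $(t_i)$ is locally eventually constant.
\end{proof}

\begin{prop}\label{prop-section}
Suppose that $W$ is confined. Then there is a continuous map $\gamma:\RR\to G$
such that $\gamma(z,z')\cdot z\approx z'$, and $\kappa:W\to T$ has a continuous
section.
\end{prop}

\begin{proof}
Fix $z_0\in W$, and let $\pr$ be the orthogonal projection onto $E_{z_0}$. By
Lemma~\ref{lem-secant}(b), $z_0$ has a neighborhood $O_1$ in $W$ such that $\pr$
is injective on the intersection of $O_1$ with each leaf. Choose a subspace $N$
of $\g\oplus\E$ on which the derivative of $e\mapsto\Psi_e(z_0)$ at $0$ is an
isomorphism onto $E_{z_0}$. The inverse function theorem with parameters gives
an open neighborhood $O\subset O_1$ of $z_0$ and a continuous map
$e:O\times O\to N$ such that
\[
\Psi_{e(z,z')}(z)\in O_1\quad\text{and}\quad
\pr\Psi_{e(z,z')}(z)=\pr z'.
\]
By the choice of $O_1$,
\begin{equation}\label{eq-chart}
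\Psi_{e(z,z')}(z)=z'\quad\text{whenever $z,z'\in O$ lie on the same leaf.}
\end{equation}
Likewise $z\mapsto\Psi_{e(z,z_0)}(z)$ is constant on the intersection of $O$
with each leaf. Since $\kappa$ is open, this map descends to a continuous
section over $\kappa(O)$.

Now let $(z_1,z_0)\in\RR$, and choose $e_1=(Y',v')$ with $\Psi_{e_1}(z_1)=z_0$.
For $(z,z')\in\RR$ near $(z_1,z_0)$, write $e(\Psi_{e_1}(z),z')=(Y,v)$. By
\eqref{eq-chart}, $\exp Y\exp Y'\cdot z\approx z'$. Thus the projection of
$\set{(z,z',g):g\cdot z\approx z'}$ onto $\RR$ has local sections. Its fibers are
left cosets of the connected groups $G_z$, so by (E1) the path
$g\exp(r\log(g^{-1}g'))$ joins $g$ to $g'$ within a fiber.
Lemma~\ref{lem-patch} gives $\gamma$.

Finally, for $(z,z')\in\RR$, follow the path $\exp(r\log\gamma(z,z'))\cdot z$
from $z$ to $\gamma(z,z')\cdot z$, and then the line segment in $\g^*$ to $z'$.
This path stays in $\L(z)$ and depends continuously on $(z,z')$. A second
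application of Lemma~\ref{lem-patch} gives the section.
\end{proof}

\begin{thm}\label{thm-ct}
Let $G$ be an exponential Lie group acting on $X$ with connected stability
groups. The map $T\mapsto\kappa^{-1}(T)$ is a bijection between the locally
closed subsets of $\Prim A$ for which $A_T$ has continuous trace and the proper
subsets of $X\times\g^*$. For each such $T$, the map $\kappa$ has a continuous
section over $T$.
\end{thm}

\begin{proof}
A confined set is proper, because $\RR$ is closed and $\gamma$ is continuous.
The rest is contained in Lemma~\ref{lem-conf} and Propositions \ref{prop-ct}
and~\ref{prop-section}.
\end{proof}

\begin{remark}
The theorem locates the ideals considered in \cite{ahw}. The largest Fell ideal
of $A$ is the closed sum of its continuous-trace ideals, so it corresponds to the
union of the open proper sets. By Green's lemma \cite[Lemma~2.2]{ahw}, the
closure of the ideal of continuous-trace elements corresponds to the set of
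points having a closed neighborhood which is a union of leaves and is contained
in an open proper set.
\end{remark}

\section{Vanishing of the Dixmier--Douady class}

For $z=(x,\ell)\in Z$ and $\hbar>0$, we write $z/\hbar=(x,\ell/\hbar)$, and
similarly $\omega/\hbar=(x,\p,\lambda/\hbar)$. If $\omega$ polarizes $z$, then
$\omega/\hbar$ polarizes $z/\hbar$. Given a covariant representation $(M,U)$,
consider the positive operator
\[
\Delta_{z,\hbar}=\frac1\hbar\Bigl(-\sum_j\bigl(\hbar\,dU(Y_j)-i\ell(Y_j)\bigr)^2
+M\bigl(\|F(\cdot)-F(x)\|^2\bigr)\Bigr)
\]
on the G\aa rding space, which is spanned by the ranges of the $U(\varphi)$ for
$\varphi\in C_c^\infty(G)$.

\begin{lemma}\label{lem-mult}
The operator $\Delta_{z,\hbar}$ is essentially self-adjoint. For each
$f\in C_0([0,\infty))$ there is a norm-continuous map
$(z,\hbar)\mapsto f_{z,\hbar}\in\MM(A)$ such that
$(M\rtimes U)(f_{z,\hbar})=f(\Delta_{z,\hbar})$ for every $(M,U)$.
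\end{lemma}

\begin{proof}
The operator $\Delta_0=-\sum dU(Y_j)^2$ is essentially self-adjoint on the
G\aa rding space of every unitary representation \cite{ns}. It follows that, for
$r>0$, the elements $(r+\Delta_0)\varphi$ with $\varphi\in C_c^\infty(G)$ are
dense in $C^*(G)$. Indeed, their closure is a right ideal, and if it were proper,
then some representation would contain a nonzero vector orthogonal to the range
of $r+\Delta_0$.

Put $b_r=(r+\Delta_0)^{-1}$ in the universal representation. Then
\[
\|dU(Y_j)b_rw\|^2\leq\langle\Delta_0b_rw,b_rw\rangle\leq\|w\|^2/4r.
\]
The operators $b_r$ and $dU(Y_j)b_r$ multiply the dense set above into $C^*(G)$
on the left, and their adjoints then multiply $C_c^\infty(G)$ into $C^*(G)$ on the
left. So they are multipliers of $C^*(G)$, and hence of $A$.

Now $\Delta_{z,\hbar}=\hbar(\Delta_0+C_{z,\hbar})$, where $C_{z,\hbar}$ is a
linear combination of the $dU(Y_j)$ plus a bounded function on $X$, with
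coefficients norm-continuous in $(z,\hbar)$. Locally in $(z,\hbar)$ we can choose
$r$ so that $\|C_{z,\hbar}b_r\|<1/2$. This gives essential self-adjointness, and
\[
(\hbar r+\Delta_{z,\hbar})^{-1}=\hbar^{-1}b_r(1+C_{z,\hbar}b_r)^{-1}
\]
is a norm-continuous family of multipliers. Apply the functional calculus.
\end{proof}

Let $\mu_1(z,\hbar)\leq\mu_2(z,\hbar)$ be the first two min-max values of
$\Delta_{z,\hbar}$ in the representation $\pi_{z/\hbar}$, with $\mu_2=\infty$ if
this representation is one dimensional. When $\mu_1<\mu_2$, the bottom of the
spectrum is a simple eigenvalue and the rest lies in $[\mu_2,\infty)$.

\begin{prop}\label{prop-gap}
Let $W$ be proper and let $z\in W$. There are numbers $m_1<m_2\leq\infty$ such
that
\[
\limsup\mu_1(z_n,\hbar_n)\leq m_1\quad\text{and}\quad
\liminf\mu_2(z_n,\hbar_n)\geq m_2
\]
whenever $z_n\to z$ in $W$ and $\hbar_n\to0$.
\end{prop}

\begin{proof}
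Write $z=(x,\ell)$. On $\g\oplus\E$ consider the skew form of finite rank
\[
\beta\bigl((Y,v),(Y',v')\bigr)=\ell([Y,Y'])-\langle F'_xY,v'\rangle
+\langle F'_xY',v\rangle .
\]
Let $\pm i\nu_1,\dots,\pm i\nu_d$ be its nonzero eigenvalues, with $\nu_k>0$. Put
$m_1=\sum\nu_k$ and $m_2=m_1+2\min\nu_k$, where $m_2=\infty$ if $d=0$. These
numbers depend only on $z$, so it is enough to treat a polarized sequence. We
realize $\pi_{z_n/\hbar_n}$ on $\H_{\omega_n/\hbar_n}$, and let $Q_n$ be the
quadratic form of $\Delta_{z_n,\hbar_n}$. Let $\q_n$ and $\q$ be the orthogonal
complements of $\p_n$ and $\p$, identified with each other by isometries which
converge to the identity. For $R>0$, put
\[
N_n(R)=\set{\exp(\hbar_n^{1/2}y)P_n:y\in\q_n,\ \|y\|\leq R}\subset G/P_n .
\]

\emph{Vectors of bounded energy concentrate on the sets $N_n(R)$.} For a
G\aa rding vector $w$, Lemma~\ref{lem-point} gives
\[
Q_n(w)\geq\frac1{\hbar_n}\int_{G/P_n}\dist(z_n,L_{g\cdot\omega_n})^2\,|w(g)|^2,
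\]
where $|w|^2$ is viewed as a density on $G/P_n$. Fix $R$. By
Lemma~\ref{lem-secant}(a), for all large $n$ we have
$\dist(z_n,L_{g\cdot\omega_n})\geq R\hbar_n^{1/2}/C$ whenever $gP_n\notin N_n(R)$.
Therefore
\begin{equation}\label{eq-tight}
\int_{(G/P_n)\smallsetminus N_n(R)}|w|^2\leq\frac{C^2}{R^2}\,Q_n(w)
\quad\text{for all large $n$.}
\end{equation}

\emph{On these sets the forms converge.} The maps $u\mapsto\exp(u)P_n$ are
charts on a ball in $\q_n$ whose radius is independent of $n$. Put
\[
\hat w(y)=c_n\,e^{i\ell_n(u)/\hbar_n}\,w(\exp u),\qquad u=\hbar_n^{1/2}y.
\]
For suitable constants $c_n$, the density $|w|^2$ becomes
$(1+o(1))|\hat w(y)|^2\,dy$, uniformly for bounded $y$. Given $Y\in\g$ and small
$u\in\q_n$, define $a\in\q_n$ and $b\in\p_n$ by
\[
\Ad(\exp(-u))Y=\frac{1-e^{-\ad u}}{\ad u}\,a+b .
\]
Then $\exp(-rY)\exp u$ and $\exp(u-ra)\exp(-rb)$ agree to first order in $r$.
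Hence $dU(Y)$ acts on the function $u\mapsto e^{i\ell_n(u)/\hbar_n}w(\exp u)$ as
$-\partial_a+i\ell_n(a+b)/\hbar_n$ plus a bounded function. If $Y_{\q_n}$ is the
component of $Y$ in $\q_n$, then
\[
a=Y_{\q_n}+O(\|u\|)\quad\text{and}\quad
a+b=Y+[Y-\tfrac12Y_{\q_n},u]+O(\|u\|^2).
\]
So $\hbar_n^{-1/2}(\hbar_n\,dU(Y)-i\ell_n(Y))$ acts on $\hat w$ as a first-order
operator whose coefficients converge locally uniformly to those of
\[
D_Y=-\partial_{Y_\q}+i\ell([Y-\tfrac12Y_\q,y]).
\]
Also $\hbar_n^{-1}\|F(\exp u\cdot x_n)-F(x_n)\|^2\to\|F'_xy\|^2$ locally
uniformly. For $v\in\E$ let $D_v$ be multiplication by $i\langle F'_xy,v\rangle$,
and put $D_{(Y,v)}=D_Y+D_v$. The limiting form on $L^2(\q)$ is
\[
Q(\xi)=\sum_e\|D_e\xi\|^2,
\]
where $e$ runs through any orthonormal basis of $\g\oplus\E$.

\emph{The limit is a harmonic oscillator.} Since $\ell([\p,\p])=0$ and
$F'_x\p=0$, a direct calculation gives $[D_e,D_{e'}]=i\beta(e,e')$. By
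\eqref{eq-lag}, the operators $D_{(Y,v)}$ with $Y\in\p$ give multiplication by
all the imaginary linear functions on $\q$. So $e\mapsto D_e$ maps onto the space
of all operators $-\partial_{y'}+i\eta$ with $y'\in\q$ and $\eta\in\q^*$. The
commutator is nondegenerate on that space. Thus $d=\dim\q$, and $D_e=0$ for $e$
in the radical of $\beta$. Choosing an orthonormal basis which puts $\beta$ in
normal form, and applying the Stone--von Neumann theorem, we see that $Q$ is
unitarily equivalent to the form of $\sum\nu_k(-\partial_k^2+y_k^2)$ on
$L^2(\R^d)$. Its domain consists of the $\xi\in L^2(\q)$ with every $D_e\xi$ in
$L^2(\q)$, it has $C_c^\infty(\q)$ as a core, and its first two min-max values
are $m_1$ and $m_2$.

If $\xi\in C_c^\infty(\q)$, then for large $n$ there is a smooth vector $w_n$,
supported in the chart, with $\hat w_n=\xi$. We have $\|w_n\|\to\|\xi\|$ and
$Q_n(w_n)\to Q(\xi)$, which proves the first inequality.

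For the second, suppose that $\mu_2(z_n,\hbar_n)<\mu<\infty$ along a
subsequence. Choose orthonormal G\aa rding vectors $w_n,w_n'$ such that
$Q_n(w)\leq\mu\|w\|^2$ on their span. The convergence of the coefficients shows
that $\hat w_n$ and $\hat w_n'$ are bounded in the Sobolev space $H^1$ of each
ball. By Rellich's theorem, we may assume that they converge to functions $\xi$
and $\xi'$, strongly in $L^2$ and weakly in $H^1$ on each ball. By
\eqref{eq-tight}, $\xi$ and $\xi'$ are orthonormal in $L^2(\q)$. Weak lower
semicontinuity gives $Q\leq\mu\|\cdot\|^2$ on their span. Hence $\mu\geq m_2$.
\end{proof}

\begin{thm}\label{thm-main}
Let $G$ be an exponential Lie group acting with connected stability groups on a
second countable locally compact Hausdorff space $X$. Then every
continuous-trace subquotient $A_T$ of $A=\cocx$ has zero Dixmier--Douady class.
Equivalently, $A_T$ is Morita equivalent to $C_0(T)$ over $T$.
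\end{thm}

\begin{proof}
By Theorem~\ref{thm-ct}, $W=\kappa^{-1}(T)$ is proper and there is a continuous
section $s:T\to W$. Let $G$ act on $X\times(0,1]$, trivially on the second
factor. The homeomorphism $(z,\hbar)\mapsto(z/\hbar,\hbar)$ of $Z\times(0,1]$ is
equivariant and preserves $\approx$. So
\[
W'=\set{(z/\hbar,\hbar):z\in W,\ 0<\hbar\leq1}
\]
is proper for this action. By Theorem~\ref{thm-ct}, it determines a
continuous-trace subquotient $B$ of $A\otimes C_0((0,1])$. The spectrum of $B$ is
the space of leaves of $W'$, which is homeomorphic to $T\times(0,1]$. The
representation at $(t,\hbar)$ is $\pi_{s(t)/\hbar}$ composed with evaluation at
$\hbar$, and the quotient of $B$ over $T\times\{1\}$ is $A_T$.

For a continuous function $\epsilon:T\to(0,1]$, let $B_\epsilon$ be the quotient
of $B$ over the graph of $\epsilon$, and identify its spectrum with $T$. The
classes $\delta(A_T)$ and $\delta(B_\epsilon)$ are the pull-backs of $\delta(B)$
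along the homotopic maps $t\mapsto(t,1)$ and $t\mapsto(t,\epsilon(t))$. So they
are equal, and it suffices to find $\epsilon$ with $\delta(B_\epsilon)=0$.

By Proposition~\ref{prop-gap}, $T$ is covered by open sets $O_i$ for which there
are numbers $0<\hbar_i\leq1$ and $a_i<b_i$ with
\[
\mu_1(s(t),\hbar)<a_i<b_i<\mu_2(s(t),\hbar)
\quad\text{for $t\in O_i$ and $\hbar<\hbar_i$.}
\]
Take a locally finite partition of unity $(\phi_i)$ subordinate to this cover,
and put $\epsilon=\frac12\sum\hbar_i\phi_i$. Then each $t_0\in T$ lies in some
$O_i$ with $\epsilon(t_0)<\hbar_i$. Let $p(t)$ be the rank-one projection onto the
lowest eigenspace of $\Delta_{s(t),\epsilon(t)}$ in $\pi_{s(t)/\epsilon(t)}$. It
belongs to the fiber of $B_\epsilon$ at $t$.

Fix $t_0$ and $i$ as above, and choose a continuous function $f$ equal to $1$ on
$[0,a_i]$ and to $0$ on $[b_i,\infty)$. For $t$ near $t_0$, the projection $p(t)$
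is the image of the multiplier $f_{s(t),\epsilon(t)}$ of Lemma~\ref{lem-mult},
which is norm-continuous in $t$. Multipliers of $A$ act as multipliers of
$B_\epsilon$. Hence $t\mapsto p(t)b(t)p(t)$ is a continuous section near $t_0$ for
every $b\in B_\epsilon$. Choose $b\geq0$ with $b(t_0)=p(t_0)$. Since $p(t)$ has
rank one,
\[
p(t)=\frac{p(t)b(t)p(t)}{\|p(t)b(t)p(t)\|}
\]
near $t_0$. Thus $p$ is a continuous field of rank-one projections on all of $T$.
So $B_\epsilon p$ is a $B_\epsilon$--$C_0(T)$ imprimitivity bimodule over $T$, and
$\delta(B_\epsilon)=0$.
\end{proof}

\begin{cor}\label{cor-group}
Let $G$ be an exponential Lie group. Every continuous-trace subquotient
$C^*(G)_T$ is isomorphic to $C_0(T_0)\oplus C_0(T_1,\K)$, where $T_0$ is the set
of characters in $T$, $T_1=T\smallsetminus T_0$, and $\K$ is the algebra of
compact operators on a separable infinite-dimensional Hilbert space.
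\end{cor}

\begin{proof}
By \eqref{eq-lag}, the limit of a polarized sequence in $\kappa^{-1}(T)$ is still
maximal isotropic. So the dimension of the coadjoint orbits is locally constant on
$\kappa^{-1}(T)$, and $T_0$ is open and closed in $T$. The representations in
$T_1$ are infinite dimensional. By Theorem~\ref{thm-main}, $C^*(G)_{T_1}$ is the
algebra of compact operators on a separable continuous field of
infinite-dimensional Hilbert spaces over $T_1$. The section of
Theorem~\ref{thm-ct} embeds $T_1$ in $\g^*$, so $T_1$ is finite dimensional and
the field is trivial \cite[10.8.7]{dix}.
\end{proof}

\begin{example}\label{ex-sharp}
Neither hypothesis of Theorem~\ref{thm-main} can simply be dropped. Let $\R$ act
on ${\mathbb C}^2$ by $r\cdot v=e^{2\pi ir}v$. The stability groups on the unit
sphere are all equal to $\Z$. Raeburn and Rosenberg \cite[\S4]{rr} showed that
$C(S^3)\rtimes\R$ has continuous trace, that its spectrum is $S^2\times S^1$, and
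that its class generates $H^3(S^2\times S^1;\Z)$. So the theorem fails for
disconnected stability groups, even when $G=\R$. The same algebra is a quotient
of the $C^*$-algebra of the simply connected solvable group
${\mathbb C}^2\rtimes\R$. So the theorem also fails for some solvable groups which
are not exponential, even when $X$ is a point.
\end{example}

\begin{thebibliography}{99}

\bibitem{aah} R.~Archbold and A.~an Huef, \emph{Strength of convergence in the
orbit space of a transformation group}, J. Funct. Anal. \textbf{235} (2006),
90--121.

\bibitem{aklss} R.~J. Archbold, E.~Kaniuth, J.~Ludwig, G.~Schlichting and
D.~W.~B. Somerset, \emph{Strength of convergence in duals of $C^*$-algebras and
nilpotent Lie groups}, Adv. Math. \textbf{158} (2001), 26--65.

\bibitem{baggett} L.~Baggett, \emph{A description of the topology on the dual
spaces of certain locally compact groups}, Trans. Amer. Math. Soc. \textbf{132}
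(1968), 175--215.

\bibitem{bbl} I.~Belti\c t\u a, D.~Belti\c t\u a and J.~Ludwig, \emph{Fourier
transforms of $C^*$-algebras of nilpotent Lie groups}, Int. Math. Res. Not. IMRN
(2017), 677--714.

\bibitem{bernat} P.~Bernat et al., \emph{Repr\'esentations des groupes de Lie
r\'esolubles}, Dunod, Paris, 1972.

\bibitem{cn} J.~Christensen and S.~Neshveyev, \emph{The ideal structure of
$C^*$-algebras of \'etale groupoids with isotropy groups of local polynomial
growth}, arXiv:2412.11805.

\bibitem{dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations},
Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem{ech} S.~Echterhoff, \emph{On transformation group $C^*$-algebras with
continuous trace}, Trans. Amer. Math. Soc. \textbf{343} (1994), 117--133.

\bibitem{fell} J.~M.~G. Fell, \emph{Weak containment and induced representations
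of groups. II}, Trans. Amer. Math. Soc. \textbf{110} (1964), 424--447.

\bibitem{fujiwara} H.~Fujiwara, \emph{Repr\'esentations monomiales des groupes de
Lie r\'esolubles exponentiels}, The orbit method in representation theory
(Copenhagen, 1988), Progr. Math., vol.~82, Birkh\"auser, 1990, pp.~61--84.

\bibitem{gr} E.~C. Gootman and J.~Rosenberg, \emph{The structure of crossed
product $C^*$-algebras: a proof of the generalized Effros--Hahn conjecture},
Invent. Math. \textbf{52} (1979), 283--298.

\bibitem{green} P.~Green, \emph{$C^*$-algebras of transformation groups with
smooth orbit space}, Pacific J. Math. \textbf{72} (1977), 71--97.

\bibitem{ahw} A.~an Huef and D.~P. Williams, \emph{Ideals in
transformation-group $C^*$-algebras}, J. Operator Theory \textbf{48} (2002),
535--548.

\bibitem{ll} H.~Leptin and J.~Ludwig, \emph{Unitary representation theory of
exponential Lie groups}, de Gruyter, Berlin, 1994.

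\bibitem{lr} R.~L. Lipsman and J.~Rosenberg, \emph{The behavior of Fourier
transforms for nilpotent Lie groups}, Trans. Amer. Math. Soc. \textbf{348}
(1996), 1031--1050.

\bibitem{ns} E.~Nelson and W.~F. Stinespring, \emph{Representation of elliptic
operators in an enveloping algebra}, Amer. J. Math. \textbf{81} (1959), 547--560.

\bibitem{nv} P.~D. Nelson and A.~Venkatesh, \emph{The orbit method and analysis
of automorphic forms}, Acta Math. \textbf{226} (2021), 1--209.

\bibitem{rr} I.~Raeburn and J.~Rosenberg, \emph{Crossed products of
continuous-trace $C^*$-algebras by smooth actions}, Trans. Amer. Math. Soc.
\textbf{305} (1988), 1--45.

\bibitem{rw} I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and
continuous-trace $C^*$-algebras}, Math. Surveys Monogr., vol.~60, Amer. Math.
Soc., 1998.

\bibitem{simon} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues.
I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

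\bibitem{takesaki} M.~Takesaki, \emph{Covariant representations of
$C^*$-algebras and their locally compact automorphism groups}, Acta Math.
\textbf{119} (1967), 273--303.

\bibitem{vww} D.~W. van Wyk and D.~P. Williams, \emph{Dynamical ideals in
groupoid $C^*$-algebras}, arXiv:2611.35053.

\bibitem{wil81} D.~P. Williams, \emph{Transformation group $C^*$-algebras with
continuous trace}, J. Funct. Anal. \textbf{41} (1981), 40--76.

\bibitem{wilbook} D.~P. Williams, \emph{Crossed products of $C^*$-algebras},
Math. Surveys Monogr., vol.~134, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
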